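\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}

\title{Stability Phenomena in the $L^2$-Homology of Graph Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite connected graph $G$, we prove that the $L^2$-Betti numbers of the braid groups $B_nG$ are eventually polynomial in $n$, and we find the degree and leading coefficient. The same holds for homology growth over any field. For trees we give a closed formula valid for all $n$. We also determine the leading term of the Betti numbers of every finite cover of the ordered configuration space, with an error that is uniform in the cover and the field. The usual stabilization maps do not act on these invariants. We replace finite generation by a regularity estimate that is uniform in the local coefficient system.
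\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statements of the main theorems}

Let $G$ be a finite connected graph. Write $\Conf_n(G)$ for the space of $n$ distinct ordered points of $G$, and $\UConf_n(G)$ for its quotient by the symmetric group. The latter is a classifying space for the \textbf{graph braid group} $B_nG$.

The homology of these spaces is complicated, but its dependence on $n$ is orderly. Ramos \cite{R} showed that the Betti numbers of $B_nG$ are polynomial in $n$ when $G$ is a tree, computed the polynomials, and conjectured an extension to all graphs. An, Drummond-Cole and Knudsen proved eventual polynomiality in general and found the degree \cite{ADK2} and the leading coefficient \cite{ADK3}. Hainaut, Knudsen and Wawrykow \cite{HKW} found the leading term for $\Conf_n(G)$. Torsion of every order occurs \cite{An}, so the coefficient field matters.

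These results concern two spaces at the bottom of the tower of finite covers of $\UConf_n(G)$. Here we study all finite covers of $\Conf_n(G)$, and the limit of the tower. For a field $\F$ and $\Gamma=B_nG$, the limit is measured by the \textbf{homology growth}
\[
\beta_i(\Gamma)=\inf_{[\Gamma:\Gamma']<\infty}\frac{\dim_\F H_i(\Gamma';\F)}{[\Gamma:\Gamma']}.
\]
When $\F=\Q$, this is the $i$-th $L^2$-Betti number of $\Gamma$ (Theorem \ref{skew}). To our knowledge, these numbers have been available only in special cases, such as when $B_nG$ is free, a surface group, or a right-angled Artin group \cite{DL}.

The proofs of polynomiality in \cite{R,ADK2} make $\bigoplus_nH_i(B_nG)$ into a finitely generated module, whose variables add particles to edges. No such structure is available for $L^2$-homology, because adding a particle need not be injective on fundamental groups. For example, if $G$ is the letter H, then $B_2G$ is free of rank two, and adding two particles to the crossbar makes its generators commute. Polynomiality holds nonetheless.

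A vertex $v$ is \textbf{essential} if its degree $d(v)$ is at least $3$. We suppress vertices of degree two, write $V$ for the set of essential vertices, and assume that $N=|V|\geq1$. Let $S\subseteq V$. A \textbf{segment} of $G-S$ is a component containing no essential vertex. Let $\lambda(S)$ be the number of segments of $G-S$, and let $\tau(S)$ be the number of its other components that are trees. For $0\le i\le N$, set
\[
\Lambda^i_G=\max_{|S|=i}\lambda(S).
\]

\begin{thmab}\label{poly}
Let $G$ be a connected graph, $\F$ a field, and $0\le i\le N$. For $n>14N^2$, the function $n\mapsto\beta_i(B_nG)$ agrees with a polynomial of degree $\Lambda^i_G-1$. If $\Lambda_G^i=0$, this polynomial is zero. Otherwise its leading coefficient is
\[
\frac1{(\Lambda^i_G-1)!}\sum_{\substack{|S|=i\\ \lambda(S)=\Lambda^i_G}}2^{\tau(S)}\prod_{v\in S}(d(v)-2).
\]
\end{thmab}

For $i>N$ we have $\beta_i(B_nG)=0$ for dimension reasons. As an example, the complete graph $K_m$ with $m\geq5$ has $\beta_1=0$ and $\beta_2=\binom m2(m-3)^2$ for all $n>14m^2$.

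Theorem \ref{poly} follows from an exact formula, which refines Gal's formula for the Euler characteristic \cite{Gal}. Put
\[
P_G(t,q)=\sum_{n,i}\beta_i(B_nG)\,t^nq^i,\qquad \varphi_v=(d(v)-1)t-1.
\]

\begin{thmab}\label{formula}
Fix a field $\F$. To each connected graph $H$ with $N_H\ge1$ essential vertices one can assign a polynomial $Q_H\in\Z[t,q]$, of degree at most $14N_H^2$ in $t$, so that every connected graph $G$ satisfies
\[
P_G=\sum_{S\subseteq V}\frac{q^{|S|}\prod_{v\in S}\varphi_v}{(1-t)^{\lambda(S)}}\prod_HQ_H.
\]
The last product runs over the components $H$ of $G-S$ that are not segments. Moreover, $Q_H(t,0)$ is $1+t$ if $H$ is a tree, and $1$ otherwise.
\end{thmab}

Thus all coefficients of the polynomials in Theorem \ref{poly} are determined by finitely many values of $\beta_*$ for smaller graphs. We have no closed expression for $Q_H$ in general, but we do for trees.

\begin{thmab}\label{trees}
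If $H$ is a tree, then over every field
\[
Q_H=(1+t)(1+q)(1+q-qt^2)^{N_H-1}.
\]
Theorem \ref{formula} therefore gives every $L^2$-Betti number of every tree braid group.
\end{thmab}

The ordinary homology of a tree braid group depends only on the degree sequence of the tree \cite{R}. The $L^2$-homology sees more. There are two trees with exactly four essential vertices, all of degree three. For $n=4$, the pair $(\beta_1,\beta_2)$ is $(18,1)$ for the one whose essential vertices lie on a path, and $(17,0)$ for the other.

The same method applies to each finite cover separately. For a cover $Y$ of $\UConf_n(G)$, let $Y_S$ be the preimage of $\UConf_n(G-S)$.

\begin{thmab}\label{covers}
Let $G$ be a connected graph. There is a constant $C$, depending only on $G$, with the following property. Suppose that $n\ge 1$, $i\le N$ and $\Lambda^i_G\geq1$. Let $Y$ be any finite cover of $\Conf_n(G)$, and let $\delta$ be its degree over $\UConf_n(G)$. Then, for every field $\F$,
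\[
\Big|\dim_\F H_i(Y;\F)-\sum_{|S|=i}|\pi_0(Y_S)|\prod_{v\in S}(d(v)-2)\Big|\le C\,\delta\,n^{\Lambda^i_G-2}.
\]
The sum is bounded above and below by positive multiples of $\delta\,n^{\Lambda^i_G-1}$, with constants depending only on $G$.
\end{thmab}

For $Y=\Conf_n(G)$, the leading term is due to \cite{HKW}. Finally, we record some consequences for the groups themselves.

\begin{corab}\label{fibre}
Let $G$ be a connected graph. The following hold for all sufficiently large $n$.
\begin{enumerate}
\item Some finite-index subgroup of $B_nG$ maps onto $\Z$ with finitely generated kernel if and only if $G$ has no leaves and no loops.
\item If $N\geq2$, such a kernel is never finitely presented.
\item If $N\ge3$, the groups $B_nG$ are pairwise not measure equivalent, and in particular pairwise not commensurable.
\end{enumerate}
\end{corab}

\subsection{Outline of the proofs}

We fix $n$ and a local system on $\UConf_n(G)$. Instead of adding particles, we pass to the subcomplexes in which a prescribed number of particles is held on each edge. Their homology groups form a multigraded module over the polynomial ring on the edges.

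Removing a vertex gives a long exact sequence of such modules, as in \cite{ADK1}. We take three consecutive terms of this sequence at every vertex simultaneously and obtain complexes $\M_j$. Theorem \ref{formula} says that their Euler characteristics vanish for large $n$.

Exchanging two particles at a vertex shows that the variables act nilpotently on the cohomology of $\M_j$. To deduce vanishing, we need to bound the degrees of its generators. Noetherianity does not do this, since the module changes with $n$. We instead bound Castelnuovo--Mumford regularity by induction on the graph, in the spirit of Derksen and Sidman \cite{DS}. The induction tolerates errors of small rank, which is what allows it to treat finite covers.

\subsection{Plan of the paper}

Section \ref{prelim} recalls a cubical model for configuration spaces, and the description of $\beta_i$ by division rings. Sections \ref{setup}--\ref{regularity} prove the main estimate, and Sections \ref{computing}--\ref{finite} deduce the theorems above. We end with some questions.

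\section{Preliminaries}\label{prelim}

\subsection{The cube complex of a graph}

For the purposes of induction, we allow disconnected graphs, provided that each component contains an essential vertex. We also allow the empty graph. Deleting vertices of degree one does not change the homotopy type of the configuration spaces, so we take the vertex set to be $V$.

The edge set $E$ is the set of components of $G-V$. A \textbf{leaf edge} has one half-edge, and every other edge has two. We write $e(h)$ for the edge containing a half-edge $h$. We identify edges with the basis vectors of $\N^E$, and write $|\mu|$ for the sum of the coordinates of $\mu\in\N^E$.

For $S\subseteq V$, the space $G-S$ is the disjoint union of a set $E(S)\subseteq E$ of $\lambda(S)$ segments and a graph $G^S$ with vertex set $V-S$.

\begin{definition}
A cell of the \textbf{\'Swi\k{a}tkowski complex} $X=X_n(G)$ consists of a vector $\mu\in\N^E$ and a \textbf{state} at each vertex $v$. The state is either empty, occupied, or a half-edge at $v$. We require that $|\mu|$ plus the number of non-empty states equal $n$.

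The cell is a cube with one coordinate for each half-edge state $h$. One face in that direction replaces $h$ by the occupied state. The opposite face replaces $h$ by the empty state, and $\mu$ by $\mu+e(h)$.
\end{definition}

Here $\mu$ counts the particles inside the edges, and the state $h$ represents a particle moving between $v$ and $e(h)$.

\begin{theorem}[\cite{Sw}]
The complex $X_n(G)$ is locally $\mathrm{CAT}(0)$, and embeds in $\UConf_n(G)$ as a deformation retract.
\end{theorem}

For $T\subseteq S\subseteq V$, let $X^{S,T}$ be the subcomplex in which the vertices of $T$ are occupied and those of $S-T$ are empty. It is a model for $\UConf_{n-|T|}(G-S)$. Recording the number of particles on each segment gives
\begin{equation}\label{pieces}
X^{S,T}=\bigsqcup_{\nu\in\N^{E(S)}}X_{n-|T|-|\nu|}(G^S).
\end{equation}
For $m\in\N^E$, a subscript $m$ on $X$ or $X^{S,T}$ denotes the subcomplex of cells with $\mu\geq m$.

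The links of $X^{S,T}$ are full subcomplexes of the links of $X$. Hence each component of $X^{S,T}$ is $\pi_1$-injective in $X$. If $e$ is a leaf edge and $a\in \N$, the same holds for $X_{ae}\cong X_{n-a}(G)$.

We use the reduced chain complex of \cite{ADK1}, with local coefficients. Let $L$ be a local system on $X$. A $0$-cell is a pair $(R,\mu)$, where $R$ is the set of occupied vertices. Each half-edge $h$ at $v\in R$ gives a transport isomorphism
\[
t_h:L_{R,\mu}\longrightarrow L_{R-v,\,\mu+e(h)}.
\]
Let $W_v$ be the group of integer combinations of half-edges at $v$ whose coefficients sum to zero. The group $W_R=\bigotimes_{v\in R}W_v$ has rank $w_R=\prod_{v\in R}(d(v)-1)$. The cellular chain complex contains the subcomplex
\[
K=\bigoplus_{(R,\mu)}W_R\otimes L_{R,\mu},
\]
graded by $|R|$. Its differential is a sum of anticommuting maps $\partial_v$, where $\partial_v$ sends $\sum a_hh\otimes x$ to $\pm\sum a_ht_h(x)$.

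The inclusion of $K$ is a quasi-isomorphism. To see this, filter by the number of non-empty states. The associated graded differential is then a tensor product of surjections with kernels $W_v$. The same applies to the subcomplex $K_m$ defined by $\mu\geq m$, and to each $X^{S,T}_m$.

\subsection{Homology growth and division rings}

Graph braid groups embed in right-angled Artin groups \cite{CW}. They are therefore residually torsion-free nilpotent, and so bi-orderable. For such a group $\Gamma$, let $D_\Gamma$ be the division ring generated by $\F\Gamma$ inside the Malcev--Neumann series ring of a bi-order. By a theorem of Hughes \cite{Hu}, it does not depend on the order.

\begin{theorem}[{\cite[\S3]{AOS}, \cite{J}}]\label{skew}
Let $\Gamma$ be residually torsion-free nilpotent with a finite classifying space. Then $\beta_i(\Gamma)=\dim_{D_\Gamma}H_i(\Gamma;D_\Gamma)$. For $\F=\Q$, this is the $i$-th $L^2$-Betti number.
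\end{theorem}

We need three elementary consequences of the definition of $D_\Gamma$.
\begin{enumerate}
\item[(D1)] If $y\in\Gamma$ is nontrivial, then $1-y$ is invertible in $D_\Gamma$. In particular, $\beta_0(\Gamma)$ is $1$ if $\Gamma$ is trivial and $0$ otherwise.
\item[(D2)] If $\Gamma'\le\Gamma$, then $D_{\Gamma'}\subseteq D_\Gamma$. So $H_*(\Gamma';D_\Gamma)$ is obtained from $H_*(\Gamma';D_{\Gamma'})$ by extension of scalars, and has the same dimension.
\item[(D3)] If $\Gamma=\Gamma_1\times\Gamma_2$ and $Z_i$ is a space over the classifying space of $\Gamma_i$, then naturally
\[
H_*(Z_1\times Z_2;D_\Gamma)\cong D_\Gamma\otimes_{D_{\Gamma_1}\otimes_\F D_{\Gamma_2}}\big(H_*(Z_1;D_{\Gamma_1})\otimes_\F H_*(Z_2;D_{\Gamma_2})\big).
\]
\end{enumerate}
For (D3), note that the two subrings commute, and that chain complexes over a division ring split.

\section{The proofs of the main theorems}

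\subsection{The setup}\label{setup}

Fix a graph $G$, an integer $n$, a division ring $D$, and a local system $L$ of finite-dimensional $D$-vector spaces on $X=X_n(G)$. All homology has coefficients in $L$. Define
\begin{equation}\label{chi}
\chi_j(X)=\sum_{T\subseteq S\subseteq V}(-1)^{|T|}\,w_T\,\dim H_{j-|S|}(X^{S,T}).
\end{equation}
This vanishes for $j>N$, and $\chi_0(X)=\dim H_0(X)$. We define $\chi_j(X^{S,T})$ by summing over the pieces in \eqref{pieces}, each with the restricted local system. Then
\begin{equation}\label{invert}
\dim H_i(X)=\sum_{T\subseteq S\subseteq V}(-1)^{|S|-|T|}\,w_T\,\chi_{i-|S|}(X^{S,T}).
\end{equation}
Indeed, expand the right side using \eqref{chi}. The term $(-1)^{|T'|}w_{T'}\dim H_{i-|S'|}(X^{S',T'})$ occurs once for each $S\subseteq S'$, with sign $(-1)^{|S|}$. Only $S'=\emptyset$ survives.

We say that $a\in\N^E$ is \textbf{supported at $v$} if it involves only edges incident to $v$.

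\begin{definition}
The system $L$ has \textbf{defect at most $\varepsilon$ at scale $c$} if the map
\begin{equation}\label{defect}
H_*(X^{S\cup v,T}_{m+a})\longrightarrow H_*(X^{S,T}_m)
\end{equation}
has rank at most $\varepsilon$ for all $T\subseteq S$, all $v\notin S$, all $m$, and all $a$ supported at $v$ with $|a|=c$.
\end{definition}

This property passes to each piece in \eqref{pieces}, because the maps for a piece are direct summands of maps \eqref{defect}. Our main estimate is the following.

\begin{theorem}\label{estimate}
There is a constant $C$, depending only on $G$, such that the following holds. If $L$ has defect at most $\varepsilon$ at scale $c\geq2$, and $n>7cN^2$, then
\[
|\chi_j(X)|\le C(n+1)^C\varepsilon\qquad\text{for all }j.
\]
\end{theorem}

We will apply it to two kinds of local systems.

\begin{lemma}\label{examples}
\begin{enumerate}
\item If $G$ is connected, then $L=D_{B_nG}$ has defect $0$ at scale $2$.
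\item Let $Y\to X$ be a $\delta$-sheeted cover that factors through the ordered configuration space, and let $L$ be the direct image of the constant system $\F$. At each scale $c\ge2$, the defect of $L$ is at most $C\delta(n+1)^{|E|}/c!$, where $C$ depends only on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=X^{S\cup v,T}_{m+a}$. Let $\Sigma$ be the connected graph obtained by applying $X_c$ to the star with one leg for each half-edge at $v$. Lift $a$ to a $0$-cell of $\Sigma$, also denoted $a$.

There is a cubical map
\[
\Sigma\times Z\longrightarrow X^{S,T}_m.
\]
It takes the state at $v$ from $\Sigma$, takes the other states from $Z$, and replaces the $c$ particles counted by $a$ with those of $\Sigma$. Geometrically, $c$ particles move in a small neighborhood of $v$ while the others move outside it. Its restriction to $\{a\}\times Z$ is the inclusion. It therefore suffices to bound the rank of $H_*(\{a\}\times Z)\to H_*(\Sigma\times Z)$.

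(1) Since $d(v)\geq3$, the graph $\Sigma$ contains a hexagon $O$ along which the two particles are exchanged. As $\Sigma$ is connected, we may assume that $a\in O$. On each component of $Z$, the hexagon gives a braid $y$ that permutes the particles nontrivially. By (D1), the endomorphism $1-y$ of $L|_Z$ is invertible. The Wang sequence gives $H_*(O\times Z)=0$, and our map factors through this group.

(2) The map factors through the coinvariants of $\pi_1(\Sigma,a)$ acting on $H_*(Z)$. The preimage of $Z$ in $Y$ is a disjoint union of pieces, indexed by the ordered list of labels of the $c$ particles near $v$. Since $d(v)\geq3$, the group $\pi_1(\Sigma,a)$ realizes every permutation of these particles. It thus permutes the pieces in orbits of size $c!$, and the coinvariants have dimension at most $\dim H_*(Z)/c!$. Finally, $Z$ has at most $C(n+1)^{|E|}$ cells.
\end{proof}

\subsection{The complexes $\M_j$}

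A \textbf{module} will mean a family of finite-dimensional $D$-vector spaces $M_m$, indexed by $m\in\N^E$ and zero for $|m|>n$, together with commuting linear maps $\sigma_e:M_{m+e}\to M_m$. We write $\sigma^a:M_{m+a}\to M_m$ for their composites. The \textbf{weight} of $m$ is $\wt(m)=n-|m|$, so each $\sigma_e$ raises the weight by one. For example, the groups $H_j(X_m)$ form a module under the maps induced by inclusion.

The inclusions $K_{m+e}\subseteq K_m$ make $K$ a complex of modules. For $T\subseteq S$, let $K^{S,T}$ consist of the summands with $R\cap S=T$. We give it the differential $\sum_{v\notin S}\partial_v$ and grade it by $|R-S|$. Then
\[
H_*(K^{S,T})_m=W_T\otimes H_*(X^{S,T}_m).
\]
For $v\notin S$, the complex $K^{S\cup v,T}$ is a subcomplex of $K^{S,T}$, and the quotient is $K^{S\cup v,T\cup v}$ shifted by one. The long exact sequence contains the terms
\begin{equation}\label{row}
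H_l(K^{S,T})\xrightarrow{\ \pi_v\ }H_{l-1}(K^{S\cup v,T\cup v})\xrightarrow{\ \partial_v\ }H_{l-1}(K^{S\cup v,T}).
\end{equation}

Order $V$, and multiply the projection $\pi_v$ by $(-1)^{|R|+|\{u\in S\,:\,u<v\}|}$. With these signs, the maps $\pi_v$ and $\partial_v$ belonging to different vertices anticommute. Their sum is thus a differential on
\[
\M_j^p=\bigoplus_{\substack{T\subseteq S\\ 2|S|-|T|=p}}H_{j-|S|}(K^{S,T}).
\]
We obtain a cochain complex of modules $\M_j$, concentrated in degrees $0\le p\le2N$, with $\M_j^0=H_j(K)$. Its Euler characteristic at $m=0$ is $\chi_j(X)$.

Assume from now on that $L$ has defect at most $\varepsilon$ at scale $c$, and fix an integer $b\geq(2c-1)N$ with $b\ge 0$.

We call a number \textbf{small} if it is at most $C(n+1)^C\varepsilon$, for a constant $C$ depending only on $G$. A vector space is small if its dimension is. Only $(n+1)^{|E|}$ multi-indices are relevant, so sums of uniformly small numbers over multi-indices are small. Every argument below has a number of steps bounded in terms of $G$ alone. When $\varepsilon=0$, small means zero.

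\begin{lemma}\label{nilpotent}
If $|a|=b+1$, then $\sigma^a$ has small rank on each $H^p(\M_j)$.
\end{lemma}

\begin{proof}
Every edge is incident to a vertex. By the pigeonhole principle, there is a vertex $v$ with $a\geq a_1+a_2$, where $a_1$ and $a_2$ are supported at $v$ and $|a_1|=|a_2|=c$.

Group the summands of $\M_j$ according to whether $v\notin S$, $v\in T$, or $v\in S-T$. This presents $\M_j$ as the total complex of a double complex with three columns, whose rows are sums of the sequences \eqref{row}. The rows are exact in the middle. Let $\mathcal A$ be the complex of kernels on the left, and $\mathcal B$ the complex of cokernels on the right. Then
\[
H^p(\mathcal A)\longrightarrow H^p(\M_j)\longrightarrow H^{p-2}(\mathcal B)
\]
is exact.

By the long exact sequence, each term of $\mathcal A$ or $\mathcal B$ is a sum of images of maps $H_*(K^{S\cup v,T})\to H_*(K^{S,T})$. The defect hypothesis says that $\sigma^{a_1}$ and $\sigma^{a_2}$ have small rank on these modules. They therefore have small rank on the two outer terms above. It follows that $\sigma^{a_1+a_2}$ has small rank on the middle term.
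\end{proof}

\subsection{A uniform regularity bound}\label{regularity}

The Koszul complex of a module $M$ at $m$ has the term $\bigoplus_{F\subseteq E,\,|F|=p}M_{m+F}$ in degree $p$, with the usual differential formed from the $\sigma_e$. Denote its homology by $\Tor_p(M)_m$. We say that $M$ is
\begin{itemize}
\item \textbf{$r$-regular} if $\bigoplus_{\wt(m)-p>r}\Tor_p(M)_m$ is small;
\item \textbf{$r$-generated} if $\bigoplus_{\wt(m)>r}\Tor_0(M)_m$ is small;
\item \textbf{$r$-bounded} if $\bigoplus_{\wt(m)>r}M_m$ is small.
\end{itemize}

\begin{lemma}\label{rules}
\begin{enumerate}
\item An $r$-bounded module is $r$-regular, and an $r$-regular module is $r$-generated. Quotients of $r$-generated modules are $r$-generated.
\item Extensions of $r$-regular modules are $r$-regular.
\item Let $M\to M''$ be a surjection onto an $(r-1)$-regular module. If $M$ is $r$-regular, so is the kernel. If $M$ is $r$-generated, so is the kernel.
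\item If $M$ is $r$-generated, and $\sigma^a$ has small rank whenever $|a|=b+1$, then $M$ is $(r+b)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements follow from the definitions and the long exact sequence of Koszul homology. For (4), choose lifts to $M$ of the spaces $\Tor_0(M)_m$. Any $M_m$ is spanned by the images of the maps $\sigma^a$ with $|a|=b+1$, together with the images of the lifts at $m+a$ for $|a|\le b$. If $\wt(m)>r+b$, those lifts have weight greater than $r$. Both contributions are then small.
\end{proof}

\begin{proposition}\label{main}
Let $\rho_j=(2b+2)N+(b+2)j$. Then $H_j(K)$ is $\rho_j$-regular, and every $H^p(\M_j)$ is $\rho_j$-bounded.
\end{proposition}

\begin{proof}
We use induction on $N$, keeping $b$ fixed. For the empty graph, only weight zero occurs. Assume that $N\geq1$.

\emph{Step 1: the terms of positive degree.} Suppose that $S\neq\emptyset$. By \eqref{pieces}, the space $H_l(X^{S,T}_m)$ is a direct sum over those $\nu$ that dominate the restriction of $m$ to $E(S)$. For $e\in E(S)$, the map $\sigma_e$ is an inclusion of summands. Taking Koszul homology in these variables leaves only $\nu=m|_{E(S)}$. What remains is Koszul homology for the graph $G^S$, in weight $\wt(m)-|T|$.

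By induction, $H_{j-|S|}(K^{S,T})$ is therefore $r$-regular for
\[
r=\rho_j-(3b+4)|S|+|T|.
\]
Put
\[
r_p=\rho_j-(2b+2)-(b+2)(p-1).
\]
For $p=2|S|-|T|$ we have $r_p-r=b(|S|-1)+(b+1)|T|\geq0$. So $\M_j^p$ is $r_p$-regular for all $p\geq1$.

\emph{Step 2: the cohomology in positive degrees.} Write $Z^p$, $B^p$ and $H^p$ for the cocycles, coboundaries and cohomology of $\M_j$. We show by descending induction that $Z^p$ is $r_p$-regular for $p\geq1$. This is clear for $p>2N$.

Suppose that it holds for $p$. Then $H^p$ is $r_p$-generated, and so it is $(r_p+b)$-bounded by Lemmas \ref{nilpotent} and \ref{rules}(4). Hence $B^p=\ker(Z^p\to H^p)$ is $(r_p+b+1)$-regular. If $p\geq2$, then $Z^{p-1}=\ker(\M_j^{p-1}\to B^p)$ is $(r_p+b+2)$-regular, and $r_p+b+2=r_{p-1}$.

We conclude that $H^p$ is $\rho_j$-bounded for $p\geq1$, and that $B^1$ is $(\rho_j-b-1)$-regular.

\emph{Step 3: degree zero.} Consider the exact sequence
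\[
0\longrightarrow H^0\longrightarrow H_j(K)\longrightarrow B^1\longrightarrow0.
\]
Suppose that $H_j(K)$ is $(\rho_j-b)$-generated. Then so is $H^0$, by Step 2 and Lemma \ref{rules}(3). Therefore $H^0$ is $\rho_j$-bounded, and $H_j(K)$ is $\rho_j$-regular. It now suffices to prove that the module of $j$-cycles of $K$ is $(\rho_j-b)$-regular. We do so by induction on $j$.

The module of $j$-chains is a direct sum indexed by pairs $(R,\mu)$ with $|R|=j$. Each summand is constant on $\{m\le\mu\}$ and zero elsewhere. Its only Koszul homology is $\Tor_0$ at $m=\mu$, which has weight $j$. So the module of $j$-chains is $j$-regular. This settles $j=0$, since $\rho_0\ge b$.

If the claim holds for $j$, then $H_j(K)$ is $\rho_j$-regular by the argument just given. The $j$-boundaries are then $(\rho_j+1)$-regular, and the $(j+1)$-cycles are $(\rho_j+2)$-regular. Since $\rho_j+2=\rho_{j+1}-b$, the induction is complete.
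\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
For the empty graph there is nothing to prove. Otherwise take $b=(2c-1)N$. For $j\le N$ we have $\rho_j\le(3b+4)N\le7cN^2<n$. The index $m=0$ has weight $n$, so the cohomology of $\M_j$ at $m=0$ is small. Hence so is the absolute value of its Euler characteristic.
\end{proof}

\subsection{Computing the polynomial}\label{computing}

For a disjoint union of connected graphs and segments, let $P$ be the product of the series of the components. A segment has the series $1/(1-t)$.

\begin{proof}[Proof of Theorem \ref{formula}]
Let $G$ be connected, and take $L=D_{B_nG}$. The components of $X^{S,T}$ are $\pi_1$-injective. By (D2) and (D3), $\dim H_l(X^{S,T})$ is thus the coefficient of $t^nq^l$ in $t^{|T|}P_{G-S}$. Summing \eqref{chi} over $n$ and $j$ gives
\begin{equation}\label{Q}
Q_G:=\sum_{n,j}\chi_j(X_n(G))\,t^nq^j=\sum_{S\subseteq V}(-q)^{|S|}\Big(\prod_{v\in S}\varphi_v\Big)P_{G-S}.
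\end{equation}
By Theorem \ref{estimate} and Lemma \ref{examples}(1), this is a polynomial of degree at most $14N^2$ in $t$.

The right side of \eqref{Q} makes sense for disjoint unions of graphs and segments. It is multiplicative over components, and equals $1/(1-t)$ for a segment. M\"obius inversion on the subsets of $V$ gives
\[
P_G=\sum_{S\subseteq V}q^{|S|}\Big(\prod_{v\in S}\varphi_v\Big)Q_{G-S},
\]
which is the stated formula.

Finally, $Q_G(t,0)=P_G(t,0)$. The group $B_nG$ is trivial exactly when $n=0$, or when $n=1$ and $G$ is a tree. The last assertion follows from (D1).
\end{proof}

We will use the following observation twice:
\begin{equation}\label{strict}
\text{if $|S|<i\le N$ and $\Lambda^i_G\geq1$, then $\lambda(S)<\Lambda^i_G$.}
\end{equation}
Indeed, $\lambda(\emptyset)=0$, enlarging $S$ never destroys a segment, and adding a vertex adjacent to $S$ creates a new one.

\begin{proof}[Proof of Theorem \ref{poly}]
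In Theorem \ref{formula}, the term indexed by $S$ is a polynomial divided by $(1-t)^{\lambda(S)}$. The numerator has degree at most $|S|+14(N-|S|)^2\le14N^2$ in $t$. So $\beta_i(B_nG)$ is polynomial for $n>14N^2$.

Only sets with $|S|\le i$ contribute to the coefficient of $q^i$. If $\Lambda^i_G=0$, none of them contributes a pole, and the polynomial is zero. Otherwise, by \eqref{strict}, a pole of order $\Lambda^i_G$ at $t=1$ can only arise when $|S|=i$. Such a set contributes
\[
\frac{(1+t)^{\tau(S)}\prod_{v\in S}\varphi_v}{(1-t)^{\lambda(S)}}.
\]
At $t=1$ the numerator is $2^{\tau(S)}\prod_{v\in S}(d(v)-2)$, which is positive. This gives both the degree and the leading coefficient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibre}]
Take $\F=\Q$. Subgroups of right-angled Artin groups are virtually RFRS \cite{Ag}. An infinite, finitely generated, virtually RFRS group virtually maps onto $\Z$ with finitely generated kernel if and only if $\beta_1=0$ \cite{Ki}. Since $\Lambda^1_G=0$ exactly when $G$ has no leaves and no loops, (1) follows.

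A finitely presented kernel would force $\beta_2=0$ \cite{Fi}. But $\Lambda^2_G\geq1$ when $N\geq2$, which proves (2).

Measure equivalent groups have proportional $L^2$-Betti numbers \cite{Gab}. If $N\geq3$, then $\Lambda^3_G>\Lambda^2_G\geq1$ by \eqref{strict}. So $\beta_3(B_nG)/\beta_2(B_nG)$ is eventually strictly increasing in $n$, which proves (3).
\end{proof}

\subsection{The case of trees}

A \textbf{rooted tree} will mean a tree $G$ with a chosen leaf edge $e$. We also allow a single segment, for which each $X_n$ is a point. We use coefficients in $D_{B_nG}$, and consider the maps
\[
H_*(X_{2e})\xrightarrow{\ \sigma_e\ }H_*(X_e)\xrightarrow{\ \sigma_e\ }H_*(X).
\]
By (D2), the group $H_*(X_{ae})$ is obtained from the homology of $X_{n-a}(G)$ by extension of scalars.

As $n$ varies, the graded dimensions of any space constructed from $X_n(G)$ form a series in $t$ and $q$, which we call its series. Let $F_G$ be the series of the cokernel of the second map. We will prove the following by induction.
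\begin{enumerate}
\item[$(*)$] For all $n$, the kernel of the second map lies in the image of the first.
\end{enumerate}
Equivalently, $\sigma_e$ induces an isomorphism from $H_*(X_e)/\sigma_eH_*(X_{2e})$ to $\sigma_eH_*(X_e)/\sigma_e^2H_*(X_{2e})$. A segment satisfies $(*)$, and has $F=1$.

Now let $v$ be the vertex on $e$. The components $G_0=e,G_1,\ldots,G_{d(v)-1}$ of $G-v$ are rooted at their edges incident to $v$.

\begin{lemma}\label{recursion}
If every $G_j$ satisfies $(*)$, then so does $G$. Moreover, with $F'=\prod_jF_{G_j}$,
\begin{align*}
P_G&=(1+q)(1+t)F'+q\varphi_vP_{G-v},\\
F_G&=(1+q-qt^2)F'+q\varphi_v(1-t)P_{G-v}.
\end{align*}
\end{lemma}

\begin{proof}
Consider the modules $M=H_*(X^{\{v\},\emptyset})$ and $M^\bullet=H_*(X^{\{v\},\{v\}})$. Let $A$ be the cokernel and $Z$ the kernel of $\partial_v:W_v\otimes M^\bullet\to M$. The long exact sequence gives
\begin{equation}\label{AZ}
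0\longrightarrow A\longrightarrow H_*(K)\longrightarrow Z\longrightarrow0,
\end{equation}
where the second map lowers homological degree by one. For a module $M'$, let $I^kM'_m\subseteq M'_m$ be the sum of the images of the maps $\sigma^a$, with $a$ supported at $v$ and $|a|=k$.

By (D3), the filtration $I^kM_0$ is obtained by tensoring the filtrations by powers of the root variable for the trees $G_j$, and summing over the distributions of the particles. So $M_0/IM_0$ has series $F'$, and $M^\bullet_0/IM^\bullet_0$ has series $tF'$.

Each $t_h$ identifies $M^\bullet_0$ with $M_{e(h)}$. Property $(*)$ for the $G_j$ therefore says that the maps $\sigma_{e(h)}t_h$, for the half-edges $h$ at $v$, induce an isomorphism
\[
\bigoplus_hM^\bullet_0/IM^\bullet_0\longrightarrow IM_0/I^2M_0.
\]
By Lemma \ref{examples}(1), $I^2M_0$ maps to zero in $A_0$. Passing from $M_0/I^2M_0$ to $A_0$ identifies the $d(v)$ summands above with one another, and imposes no other relation. Thus $A_0$ has series $(1+t)F'$.

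We also see that $\sigma_e:A_e\to A_0$ has image $IA_0$, and kernel $IA_e$. The statement about the image, applied to $n-1$, gives $IA_e=\sigma_eA_{2e}$. Hence $A$ satisfies the analogue of $(*)$, and the cokernel of $\sigma_e$ on $A$ has series $F'$.

Since $e$ is a segment of $G-v$, the map $\sigma_e$ is injective on $M^\bullet$, and so on $Z$. By \eqref{AZ}, $G$ satisfies $(*)$. By rank--nullity, $Z_0$ has series
\[
z=(1+t)F'+\varphi_vP_{G-v}.
\]
The sequence \eqref{AZ} and the snake lemma now give $P_G=(1+t)F'+qz$ and $F_G=F'+q(1-t)z$. These are the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Iterate Lemma \ref{recursion}, starting at the root, and let $S$ be the set of vertices at which the second summand is chosen. Each $v\in S$ contributes $q\varphi_v$, and each segment of $G-S$ contributes $1/(1-t)$. A vertex outside $S$ contributes $(1+q)(1+t)$ if it is the vertex of its component nearest to the root, and $1+q-qt^2$ otherwise.

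So the formula of Theorem \ref{formula} holds for all trees with the polynomials of Theorem \ref{trees} in place of the $Q_H$. That formula determines $Q_G$ recursively, through its term $S=\emptyset$. The two families of polynomials therefore agree.
\end{proof}

\subsection{Finite covers}\label{finite}

\begin{proof}[Proof of Theorem \ref{covers}]
Let $L$ be the direct image of the constant system $\F$ on $Y$, and write $\Lambda=\Lambda^i_G$. All implied constants depend only on $G$.

Over each piece $X_k(G^S)$ in \eqref{pieces}, the cover has $\delta$ sheets and factors through the ordered configuration space. For $k$ large and $S\ne V$, apply Theorem \ref{estimate} and Lemma \ref{examples}(2) to this piece, with $c=\lfloor(k-1)/7N^2\rfloor$. For the finitely many remaining $k$, count cells. If $S=V$, the piece is empty unless $k=0$. In all cases we obtain
\[
|\chi_j(X_k(G^S))|\le\delta\,\eta(k),
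\]
where $\eta$ depends only on $G$ and decreases faster than any power of $k$.

When $\lambda(S)\geq1$, there are $O(n^{\lambda(S)-1})$ pieces with a given $k$. When $\lambda(S)=0$, there is a single piece, with $k=n-|T|$. In both cases,
\begin{equation}\label{size}
\chi_j(X^{S,T})=O(\delta\,n^{\lambda(S)-1}).
\end{equation}
By \eqref{strict}, the terms of \eqref{invert} are $O(\delta n^{\Lambda-2})$ unless $|S|=i$ and $\lambda(S)=\Lambda$. Fix such an $S$. Its terms involve only $\chi_0(X^{S,T})=\dim H_0(X^{S,T})$.

Each $v\in S$ is incident to a segment $e_v$ of $G-S$. Otherwise $\lambda(S-v)=\Lambda$, contrary to \eqref{strict}. Moving the particle at each $v\in T$ onto $e_v$ identifies $X^{S,T}$, with its local system, with the union of the pieces of $X^{S,\emptyset}$ satisfying $\nu\geq\sum_{v\in T}e_v$.

Every omitted piece has a coordinate of $\nu$ that is at most $1$. If $\Lambda\geq2$, there are $O(n^{\Lambda-2})$ such pieces for each $k$. If $\Lambda=1$, they have $k\geq n-1$. Hence
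\[
\dim H_0(X^{S,T})=|\pi_0(Y_S)|+O(\delta n^{\Lambda-2}).
\]
Since
\[
\sum_{T\subseteq S}(-1)^{|S|-|T|}w_T=\prod_{v\in S}(d(v)-2),
\]
the estimate follows from \eqref{invert}. By \eqref{size}, including the sets with $|S|=i$ and $\lambda(S)<\Lambda$ in the sum does not change the order of the error.

The upper bound on the sum also follows from \eqref{size}. For the lower bound, take $S$ with $|S|=i$ and $\lambda(S)=\Lambda$. The pieces of $X^{S,\emptyset}$ with $k=0$ are $\binom{n+\Lambda-1}{\Lambda-1}$ points, and each has $\delta$ preimages.
\end{proof}

\section{Concluding remarks}

Constant coefficients do not have small defect, but the complexes $\M_j$ still explain their behavior. In that case $\M_j$ comes from a complex of finitely generated graded $\F[E]$-modules. The modules $\mathcal A$ and $\mathcal B$ in Lemma \ref{nilpotent} are killed by $e-e'$ whenever $e$ and $e'$ meet $v$. For connected $G$, the cohomology of $\M_j$ is therefore supported on a line. So the formula of Theorem \ref{formula} holds for ordinary Betti numbers, with each $Q_H$ replaced by a polynomial divided by $1-t$. Every component of $G-S$ now contributes a pole, which accounts for the larger growth rate in \cite{ADK2}.

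We have not tried to optimize the bound $14N^2$. For trees, Theorem \ref{trees} gives polynomiality for $n\geq2N$. That range fails for the theta graph, where $N=2$. Its first $L^2$-Betti number is eventually zero, but $B_4G$ has dimension at most two and Euler characteristic $-1$.

\begin{question}
Does $Q_G$ always have degree at most $2N$ in $t$?
\end{question}

By Theorem \ref{covers} and the universal coefficient theorem, $H_i(Y;\Z)$ has $O(\delta n^{\Lambda^i_G-2})$ cyclic summands of $p$-power order, uniformly in $Y$ and $p$. We do not know how much of this torsion survives in the limit.

\begin{question}
Is there a graph $G$ for which $Q_G$ depends on the characteristic of $\F$?
\end{question}

\end{document}
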